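# Sharp Path-Length Regret with Callbacks in Oblivious and Adaptive Multi-Armed Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the regret of a $K$-armed adversarial bandit depends on the movement of the losses over $T$ rounds. Our tool is the *callback* of zeroth-order optimization, in which a recent observation is subtracted from the current one. We settle two questions. (i) Against oblivious adversaries, a parameter-free algorithm has regret $O(\sqrt{P_2\log K}+K\log T)$, where $P_2=\sum_t\|\ell_t-\ell_{t-1}\|_2^2$. This proves a strengthened form of a conjecture of Bubeck, Li, Luo and Wei. For every $\ell_p$ norm with $p>2$, the same method attains the minimax regret up to constants. (ii) Against adaptive adversaries, no bound of the form $\mathrm{poly}(K,\log T)\sqrt{1+P}$ holds for the squared path length $P$. For $T\ge K^9$ and $1\le P\le T$, the minimax regret is $\sqrt{KP}+(K^5TP^2)^{1/7}$ up to logarithmic factors.

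**Index Terms:** Adversarial bandits; path-length regret; variance reduction; adaptive adversaries.

## I. Introduction

The worst-case regret of the adversarial bandit problem is of order $\sqrt{KT}$ [1], [2]. The loss sequences that force this rate are redrawn in every round, whereas quantities such as link delays or channel gains often change gradually. A learner who sees the whole loss vector can exploit this: its regret scales with the square root of the summed *squared* increments [3]. The task is harder for a bandit learner, whose last observation of an arm may be very old.

To describe what is known, define the first- and second-order path lengths
$$V_p=\sum_{t=2}^T\|\ell_t-\ell_{t-1}\|_p,\qquad P_p=\sum_{t=2}^T\|\ell_t-\ell_{t-1}\|_p^2 .$$
Wei and Luo [4] obtained regret $\tilde O(\sqrt{KV_1})$, and Bubeck, Li, Luo and Wei [5] improved it to $\tilde O(\sqrt{KV_\infty})$. Both bounds hold against adaptive adversaries. These papers left two questions.

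The first concerns the number of arms. The factor $\sqrt K$ in $\sqrt{KV_1}$ is necessary against adaptive adversaries, but [5] reduced it for oblivious ones when $V_1$ is large. Its authors conjectured that $\tilde O(\sqrt{V_1})$ is achievable in the oblivious case [5, Sec. 2.2].

The second is whether the first-order path length can be replaced by the second-order one. Zhang [6] recently proved the bound $\tilde O(K+\sqrt{KP_\infty})$ for oblivious adversaries. That bound retains the factor $\sqrt K$, and its proof uses obliviousness. For adaptive adversaries, the best guarantee we know of comes from [5] through $V_\infty\le\sqrt{TP_\infty}$.

| Source | Adversary | Leading term of the regret | Lower bound |
|---|---|---|---|
| [5] | oblivious | $\tilde O(K^{1/3}V_1^{1/3}T^{1/6})$ | $\sqrt{V_1}$ |
| this paper | oblivious | $\sqrt{P_2\log K}\le\sqrt{V_1\log K}$ | $\sqrt{P_2}$ |
| [6] | oblivious | $\sqrt{KP_\infty\log T}$ | $\sqrt{KP_\infty}$ |
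| this paper | oblivious | $\sqrt{KP_\infty}$ | matching |
| [5] | adaptive | $\tilde O(\sqrt K\,(TP_\infty)^{1/4})$ | $\sqrt{KP_\infty}$ |
| this paper | adaptive | $\tilde O(\sqrt{KP_\infty}+(K^5TP_\infty^2)^{1/7})$ | matching up to logarithms |

**Table I.** Path-length guarantees, omitting additive terms polynomial in $K$ and $\log T$. The bound of [6] loses a further factor $\sqrt{\log T}$ if $P_\infty$ is unknown. Our oblivious bounds need no such knowledge.

**Contributions and related work.** We answer the first question positively, with $V_1$ replaced by the smaller quantity $P_2$. We answer the adaptive case of the second question negatively, and determine the correct rate. For example, with two arms and $P_\infty\le1$, the minimax regret is $\Theta(\log T)$ against oblivious adversaries and $\tilde\Theta(T^{1/7})$ against adaptive ones.

Our starting point is the callback estimator of Bilenne, Mertikopoulos and Belmega [7], developed for throughput maximization in MIMO networks. It uses the previous observation as an offset, so the size of the estimate is governed by a difference of two observations. The same device appears as residual feedback in [8]. For bandits it was already used in [5], together with a bias toward the last arm played and separate offsets for two groups of arms. We build on both of those ideas.

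We also borrow Tsallis regularization from [2], the added log-barrier from [9], and a learning-rate rule of the type studied in [10]. Tuning through a bounded estimate of the path length appears in [6]. Adversaries that erase what the learner has just observed appear in [5] and [11].

Three ingredients are new:

1. A dyadic rule for choosing the arm that supplies the offset.
2. A correction to the sampling distribution that is spread over a window whose length depends on the arm's probability.
3. A lower bound built from rare, slowly rising bumps.

**Notation.** We write $\Delta$ for the probability simplex in $\mathbb R^K$, $e_i$ for its vertices and $\mathbf 1$ for the all-ones vector. Coordinates are written $x_i$, or $x_t(i)$ when there is a time index. Logarithms are natural, and $c,C>0$ are universal constants that may change between occurrences.

## II. Problem Statement

### A. Protocol and regret

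Let $T\ge K\ge2$. In round $t$, the adversary selects $\ell_t\in[0,1]^K$ while the learner selects an arm $I_t$. The learner observes only $c_t=\ell_t(I_t)$.

An *oblivious* adversary fixes all losses before play. An *adaptive* adversary chooses $\ell_t$ as a function of $I_1,\dots,I_{t-1}$ and a private random seed. As in [4]–[6], performance is measured by the pseudo-regret
$$\mathrm{Reg}=\max_{i}\ \mathbb E\sum_{t=1}^T\big(c_t-\ell_t(i)\big).$$
Since the losses lie in $[0,1]$, we have $P_\infty\le P_p\le P_2\le V_1$ for $p\ge2$.

### B. The regularized leader

Fix $p\in[2,4]$ and put $\gamma=2/p$. On $\Delta$, define
$$\varphi(x)=\frac{K^{1-\gamma}-\sum_i x_i^\gamma}{\gamma(1-\gamma)},\qquad B(x)=\sum_i\log\frac1{Kx_i},$$
with $\varphi(x)=\log K+\sum_ix_i\log x_i$ when $p=2$. Both functions are nonnegative. The maximum $H$ of $\varphi$ satisfies
$$\log K\le H\le 2K^{1-2/p}\min\Big\{\log K,\frac p{p-2}\Big\}\le 2K. \tag{1}$$
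Given loss estimates $g_1,g_2,\dots$, both of our algorithms compute
$$x_n=\arg\min_{x\in\Delta}\Big\{\sum_{s<n}\langle g_s,x\rangle+\beta_n\varphi(x)+\mu B(x)\Big\}, \tag{2}$$
where $\mu>0$ and $0\le\beta_1\le\beta_2\le\cdots$. The cost of estimation noise on arm $i$ is measured by the weight
$$a_n(i)=\min\Big\{\frac{x_n(i)^{1-\gamma}}{\beta_n},\ \frac{x_n(i)}\mu\Big\}, \tag{3}$$
where the first entry is $+\infty$ if $\beta_n=0$.

### C. Technical preliminaries

Apart from standard inequalities, we use one external result.

**Fact 1** ([1, Thm. 5.1 and its proof]). *For $n\ge K$ and every algorithm, there are Bernoulli distributions for the arms such that i.i.d. losses give pseudo-regret at least $c\sqrt{Kn}$ over $n$ rounds.*

## III. Callbacks against Oblivious Adversaries

### A. Loss estimation: motivation and construction

Suppose that $I_t$ is drawn from $x$. The callback estimator is then
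$$g_t=\frac{c_t-c_{t-1}}{x(I_t)}\,e_{I_t}. \tag{4}$$
Its conditional mean is $\ell_t-c_{t-1}\mathbf 1$, and adding a multiple of $\mathbf 1$ does not affect (2).

In [7], consecutive queries are close, so their residual is small. Two arms, however, can have very different losses. This need not be harmful: a large residual shows which arm is better, and replaying that arm yields a gain proportional to the squared residual. Replays at rates proportional to the weights $a_i$ gain about $\min_m\sum_ia_i(\ell_i-m)^2$. We therefore need an estimator whose variance is no larger than this.

The estimator (4) fails this test. If one arm holds most of the probability, it supplies the offset for all the others, and its deviation can be charged $K$ times. We avoid this by taking the offset from an arm that is *no more likely* than the arm being estimated.

Partition $(0,1]$ into consecutive left-open intervals $J_i$ of lengths $x_i$, arranged from shortest to longest. Let $\iota(u)$ be the arm whose interval contains $u$. Let $\Lambda(u)$ be the smallest number $2^{-k}$, $k\in\{0,1,\dots\}$, that is at least $u$. Draw uniformly
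$$U\in(0,1],\qquad U'\in\big(\Lambda(U)/4,\ \Lambda(U)/2\big],\qquad U''\in(1/2,1].$$
A *probe* plays $\iota(U),\iota(U'),\iota(U'')$ in three consecutive rounds, in uniformly random order. Let $r$ be the loss observed for $U$ minus the loss observed for $U'$, and set
$$g_j=\frac{2r}{x_j}\Big(\mathbb 1\{j=\iota(U)\}-2\omega_j(U)\Big),\qquad \omega_j(u)=\frac{|J_j\cap(0,\Lambda(u)]|}{\Lambda(u)}. \tag{5}$$
The term $\omega_j$ makes the offsets of different scales telescope. The third draw ensures that each round of a probe has marginal distribution $x$.

### B. The dyadic callback algorithm

The algorithm runs in blocks of three rounds. If $T$ is not a multiple of three, the last block is cut short.

> **Algorithm 1: Dyadic callbacks**
>
> **Parameters:** $p\in[2,4]$, $\kappa=3000$, $\mu=4\kappa$, $\beta_1=1$.
>
> In block $n$, compute $x=x_n$ and $a=a_n$ from (2) and (3), and let $A=\sum_ia_i$. Perform exactly one of the following.
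>
> 1. **Probe**, with probability $1/2$. Run a probe and define $g_n$ by (5).
> 2. **Duel**, with probability $\kappa A$. Draw $I,I'$ independently from $a/A$. Play $I$, then $I'$, and let $r$ be the first loss minus the second. In the third round, play $I$ with probability $(1-r)/2$ and $I'$ otherwise.
> 3. **Hold arm $i$**, with probability $\pi_i=x_i/2-\kappa a_i$. Play $i$ three times, and let $\rho_i$ be the largest observed loss minus the smallest. Set $\beta_{n+1}=\beta_n+a_i\rho_i^2/(\pi_iH)$.
>
> Unless set above, $g_n=0$ and $\beta_{n+1}=\beta_n$.

The probabilities sum to one, and $\pi_i\ge x_i/4$ by (3). The algorithm uses neither $T$ nor the path length.

**Theorem 1** (Regret of Algorithm 1). *For $p\in[2,4]$ and every oblivious loss sequence,*
$$\mathrm{Reg}\le C\sqrt{HP_p}+CK\log(eT/K).$$

**Corollary 1.** *Against oblivious adversaries:*

*(a) With $p=2$,*
$$\mathrm{Reg}\le C\sqrt{P_2\log K}+CK\log(eT/K)\le C\sqrt{V_1\log K}+CK\log(eT/K).$$

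*(b) With $p=4$, simultaneously for all $p'\in[4,\infty]$,*
$$\mathrm{Reg}\le C\sqrt{K^{1-2/p'}P_{p'}}+CK\log(eT/K).$$

The corollary follows from (1), $P_2\le V_1$ and $P_4\le K^{1/2-2/p'}P_{p'}$. Part (a) proves the conjecture of [5]. It also recovers the $\sqrt{Q\log K}$ bound of [9] for the variation $Q=\min_m\sum_t\|\ell_t-m\|_2^2$, because $P_2\le4Q$.

The next result shows that the additive term cannot be removed, even for sequences with $V_1\le1$.

**Theorem 2** (Oblivious lower bound). *Let $p\in[2,\infty]$, $T\ge256K$ and $1\le P\le K^{2/p}T$. For every algorithm there is an oblivious sequence with $P_p\le P$ and*
$$\mathrm{Reg}\ge c\sqrt{K^{1-2/p}P}+cK\log(T/K).$$
*The second term alone is forced by a sequence with $V_1\le1$.*

Theorems 1 and 2 match up to a factor depending only on $p$ when $p>2$. They match up to $\sqrt{\log K}$ when $p=2$.

## IV. Callbacks against Adaptive Adversaries

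### A. Spreading the correction over time

An adaptive adversary defeats a duel by raising the losses of both contestants before the third round. We therefore return to the residual $r_t=c_t-c_{t-1}$ and change the way it is exploited. After observing $r_t$, we would like to add probability $-\alpha r_t$ to arm $I_t$, for a small $\alpha>0$.

If $r_t>0$ and the arm has probability $x\ll\alpha$, there is not enough mass to remove in one round. One remedy is to remove it over about $\alpha/x$ rounds. The error is then quadratic in the increments of the losses, but it grows with the length of the window. Another remedy, following [5], is to add the nonnegative amount $\alpha(1-r_t)$ and compensate for the shift in advance. The error is then linear in the increments, but it is incurred only after pulls of that arm.

We use the first remedy for likely arms and the second for unlikely ones. Each correction is recorded on a *ticket*. Given a budget $P\ge1$, set
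$$M=\lceil16+8\log T\rceil,\qquad \alpha=\min\Big\{\frac1{1000KM},\ \sqrt{\frac KP},\ \Big(\frac{K^2}{TP^2}\Big)^{1/7}\Big\},$$
$$\eta=\frac\alpha{200},\qquad L=\Big\lceil\Big(\frac{\alpha KT}P\Big)^{1/3}\Big\rceil,\qquad\theta=\frac{8M\alpha}L. \tag{6}$$

> **Algorithm 2: Callbacks with tickets**
>
> Set $c_0=0$. Round $s$ issues a ticket with a lifetime $L_s$. The ticket is *open* in the rounds $s<t\le s+L_s$. In round $t$:
>
> 1. If more than $M$ tickets are open, abort and play arm 1 in all remaining rounds.
> 2. Compute $x_t$ from (2) with $\beta_t=0$ and $\mu=1/\eta$. Let $z_t\in\mathbb R^K$ be the sum of the payments due in round $t$.
> 3. Let $\mathcal R_t=\{i:x_t(i)<\theta\text{ or }z_t(i)>x_t(i)\}$. Choose $\lambda_t$ so that the following weights sum to one:
> $$w_t(i)=\frac{\lambda_tx_t(i)+z_t(i)}{1+\alpha\mathbb 1\{i\in\mathcal R_t\}}. \tag{7}$$
> 4. Play $I_t\sim w_t$. Set $r_t=c_t-c_{t-1}$ and $g_t=r_te_{I_t}/w_t(I_t)$.
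> 5. If $I_t\notin\mathcal R_t$, the round and its ticket are *regular*. Set $L_t=\lceil8M\alpha/x_t(I_t)\rceil\le L$. The ticket pays $-(\alpha r_t/L_t)e_{I_t}$ in every round in which it is open.
> 6. Otherwise they are *rare*. Set $L_t=L$. The ticket pays $\alpha(1-r_t)e_{I_t}$ in round $t+1$ and nothing afterwards.

Appendix D shows that $w_t$ is a probability vector and that the algorithm aborts with probability at most $1/T$.

### B. The minimax rate

**Theorem 3** (Regret of Algorithm 2). *Let $P\ge1$. Against every adaptive adversary with $\mathbb E P_\infty\le P$,*
$$\mathrm{Reg}\le C\Big(\sqrt{KP}+(K^5TP^2)^{1/7}\Big)\log T+CK^2\log^2T.$$

The power of $T$ is unavoidable, even if the budget is imposed on the larger quantity $P_2$ and must hold on every play.

**Theorem 4** (Adaptive lower bound). *Let $T\ge K^9$ and $1\le P\le T$. For every algorithm there is an adaptive adversary that always satisfies $P_2\le P$ and forces*
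$$\mathrm{Reg}\ge c\Big(\sqrt{KP}+(K^5TP^2)^{1/7}\Big).$$

In this range $K^2\le(K^5TP^2)^{1/7}$, so the two theorems give the following.

**Corollary 2.** *Let $p\in[2,\infty]$, $T\ge K^9$ and $1\le P\le T$. The minimax regret against adaptive adversaries with $P_p\le P$ is*
$$\tilde\Theta\Big(\sqrt{KP}+(K^5TP^2)^{1/7}\Big).$$

The two terms cross at $P=KT^{2/3}$. Above this threshold, the rate $\sqrt{KP_\infty}$ extends to adaptive adversaries up to logarithms. Below it, the second term dominates.

## V. Discussion

Against an oblivious adversary, bandit feedback permits the rate $\sqrt{P_2}$, at the price of a factor $\sqrt{\log K}$ and a necessary additive term $K\log(T/K)$. An adaptive adversary can concentrate its budget on the rounds that follow the learner's observations, and this costs the learner a power of $T$.

Some finer questions remain. We do not know whether the factor $\sqrt{\log K}$ is needed at $p=2$. Algorithm 2 requires $T$ and $P$, and its optimality is established only up to logarithms and for $T\ge K^9$. All guarantees concern pseudo-regret, and the numerical constants have not been optimized.

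## Appendix: Technical Proofs

### A. The regularized leader

Fix an arm $i^*$ and let $u^*=(1-K/T)e_{i^*}+\mathbf 1/T$. Using $u^*$ as the comparator in place of $e_{i^*}$ costs at most $K$ over $T$ rounds. Moreover, $B(u^*)\le K\log(T/K)$.

**Lemma A.1.** *If $x_n(i)|g_n(i)|\le\mu/2$ for all $n\le N$ and all $i$, then*
$$\sum_{n\le N}\langle g_n,x_n-u^*\rangle\le\beta_{N+1}H+\mu K\log\frac TK+2\sum_{n\le N}\sum_ia_n(i)x_n(i)g_n(i)^2 .$$

*Proof.* Let $\psi_n=\beta_n\varphi+\mu B$, let $\mathcal D_n$ be its Bregman divergence, and let $\Phi_n$ be the minimum value in (2). Since $x_n$ has positive coordinates and $\psi_{n+1}\ge\psi_n$,
$$\Phi_{n+1}\ge\Phi_n+\langle g_n,x_{n+1}\rangle+\mathcal D_n(x_{n+1},x_n).$$
Also $\Phi_1\ge0$ and $\Phi_{N+1}\le\sum_{n\le N}\langle g_n,u^*\rangle+\psi_{N+1}(u^*)$. Hence the left side of the claim is at most
$$\psi_{N+1}(u^*)+\sum_{n\le N}\big[\langle g_n,x_n-x_{n+1}\rangle-\mathcal D_n(x_{n+1},x_n)\big].$$

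The bracket is a sum over coordinates. In one coordinate, consider $y\mapsto g(x-y)-\mathcal D(y,x)$. For $y\ge2x$, its derivative is at most $|g|-\mu/(2x)\le0$. On $(0,2x]$, the regularizer has second derivative $\beta y^{\gamma-2}+\mu y^{-2}\ge1/(4ax)$. The supremum is therefore at most
$$\sup_y\Big\{g(x-y)-\frac{(y-x)^2}{8ax}\Big\}=2axg^2.\qquad\blacksquare$$

### B. The dyadic callback estimator

Fix a complete block of Algorithm 1 and condition on the past. Let $f_1,f_2,f_3$ be its loss vectors and $\bar f$ their mean. Since the adversary is oblivious, these vectors do not depend on the draws made in the block. Define
$$\rho_i=\max_sf_s(i)-\min_sf_s(i),\qquad D=\sum_ia_i\rho_i^2,\qquad S=\min_{m\in\mathbb R}\sum_ia_i(f_3(i)-m)^2 .$$

**Lemma B.1.** *The estimate $g$ of the block satisfies:*

*(i) $x_j|g_j|\le4$ for all $j$;*

*(ii) $\mathbb Eg-\bar f$ is a multiple of $\mathbf 1$;*

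*(iii) $\mathbb E\sum_ja_jx_jg_j^2\le224(S+D)$.*

*Proof.* Part (i) follows from $|r|\le1$ and $\omega_j\in[0,1]$.

(ii) Let $F(u)=\bar f(\iota(u))$. For $k\ge0$, let $m_k$ be the mean of $F$ on the cell $(2^{-k-1},2^{-k}]$, and let $k(u)$ be the index of the cell containing $u$. The order of play is uniform, so in a probe $\mathbb E[r\mid U=u]=F(u)-m_{k(u)+1}$. A probe has probability $1/2$, and therefore
$$\begin{aligned}x_j\,\mathbb Eg_j&=\int_{J_j}\big(F(u)-m_{k(u)+1}\big)\,du-\sum_{k\ge0}(m_k-m_{k+1})\,\big|J_j\cap(0,2^{-k}]\big|\\&=\int_{J_j}\Big(F(u)-m_{k(u)+1}-\sum_{k\le k(u)}(m_k-m_{k+1})\Big)du\\&=x_j\big(\bar f(j)-m_0\big).\end{aligned}$$

(iii) Put $b_i=a_i/x_i$. By (3), from left to right along $(0,1]$, the $a_i$ are nondecreasing and the $b_i$ are nonincreasing. In a probe,
$$\sum_ja_jx_jg_j^2\le4r^2W(U),\qquad W(u)=b_{\iota(u)}+4\sum_jb_j\omega_j(u)^2 .$$
We prove two bounds on $W$, using $\sum_j\omega_j=1$.

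First, let $u\in J_i=(s,s+x_i]$. Arm $i$ and the arms to its right contribute at most $b_i$ to $\sum_jb_j\omega_j^2$. An arm $j$ to its left contributes $a_jx_j/\Lambda(u)^2\le a_ix_j/u^2$. Thus $W(u)\le5b_i+4a_is/u^2$, which gives
$$\int_{J_i}W(u)\,du\le9a_i. \tag{8}$$

Second, suppose that $j=\iota(U')\ne\iota(U)$. Then $J_j$ lies to the left of $U$, so $x_j\le\Lambda(U)$ and $b_{\iota(U)}\le b_j$. For an arm $k$ to the left of $j$, we have $b_k\omega_k=a_k/\Lambda(U)\le b_j$. For every other arm, $b_k\omega_k\le b_k\le b_j$. Hence
$$W(U)\le5b_j. \tag{9}$$

The variable $U'$ has density $2$ on $(0,1/2]$, so $\iota(U')=j$ with probability at most $2x_j$. For any nonnegative vector $h$, (8) and (9) now give, conditionally on a probe,
$$\mathbb E\big[W(U)h_{\iota(U)}\big]\le9\sum_ia_ih_i,\qquad\mathbb E\big[W(U)h_{\iota(U')}\big]\le(9+10)\sum_ia_ih_i .$$
In the second inequality we used (8) on the event $\iota(U')=\iota(U)$ and (9) on its complement.

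Let $m$ attain the minimum defining $S$, and take $h_i=\max_s(f_s(i)-m)^2$. Then $r^2\le2h_{\iota(U)}+2h_{\iota(U')}$ and $\sum_ia_ih_i\le2(S+D)$. The expectation in (iii) is thus at most $\frac12\cdot4\cdot2\cdot28\cdot2(S+D)=224(S+D)$. ∎

### C. Analysis of the oblivious case

We keep the notation of Appendix B.

**Lemma C.1.** *The conditional expected loss of a block is at most $3\langle x,\bar f\rangle-\kappa(S/2-D)$.*

*Proof.* The densities of $U,U',U''$ sum to $3$ on $(0,1]$. A probe therefore has expected loss $3\langle x,\bar f\rangle$. Holding arm $i$ has loss $3\bar f(i)$.

In a duel, let $r'=f_3(I)-f_3(I')$. The expected loss is $3\langle a/A,\bar f\rangle-\frac12\mathbb E[rr']$. We have
$$2rr'\ge r'^2-(r-r')^2,\qquad\mathbb Er'^2=2S/A,\qquad\mathbb E(r-r')^2\le4D/A .$$
Thus $\frac12\mathbb E[rr']\ge(S/2-D)/A$. Averaging over the three types of block and using $x/2+\kappa a+\pi=x$ proves the claim. ∎

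*Proof of Theorem 1.* Let $N=\lfloor T/3\rfloor$, and write $S_n,D_n$ for the quantities of block $n$. Lemma A.1 applies by Lemma B.1(i). Together with the rest of Lemma B.1 and with Lemma C.1, it gives
$$\mathrm{Reg}\le2+K+3\mu K\log\frac TK+3H\,\mathbb E\beta_{N+1}+\mathbb E\sum_{n\le N}\big[1344(S_n+D_n)-1500S_n+3000D_n\big].$$
The bracket is at most $4344D_n$.

Put $Z_n=H(\beta_{n+1}-\beta_n)$. By the rule for holds, the conditional mean of $Z_n$ is $D_n$. Hence $\mathbb E\sum_nD_n\le H\,\mathbb E\beta_{N+1}$, and it remains to bound this last quantity.

Since $Z_n\le4/\mu\le H$ and $\beta_n\ge1$, we have $\beta_{n+1}^2-\beta_n^2\le3\beta_nZ_n/H$. By (3) and Hölder's inequality,
$$\beta_nD_n\le\sum_ix_n(i)^{1-\gamma}\rho_i^2\le2\|f_2-f_1\|_p^2+2\|f_3-f_2\|_p^2 .$$
Summing over blocks gives $\mathbb E\beta_{N+1}^2\le1+6P_p/H$. Thus $H\,\mathbb E\beta_{N+1}\le H+\sqrt{6HP_p}$, and $H\le2K$ completes the proof. ∎

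*Proof of Theorem 2.* It suffices to force each term separately.

For the second term, consider the constant sequence $\ell_t=(\frac12,1,\dots,1)$. Let $t_j=8^j\lceil\sqrt{KT}\rceil$ for $j\ge0$. Since $T\ge256K$, at least $c\log(T/K)$ of the intervals $(t_j,8t_j]$ are contained in $[1,T]$. Suppose that every arm $i\ge2$ is pulled in each such interval with probability at least $1/2$. Then the regret is at least $cK\log(T/K)$.

Otherwise, some arm $i\ge2$ is not pulled in some such interval $(t_j,8t_j]$ with probability at least $1/2$. Change its loss to $0$ in all rounds after $t_j$. The new sequence has $V_1=P_p=1$, and the probability of not pulling $i$ in that interval is unchanged. Against arm $i$, each of the first $t_j$ rounds contributes at least $-1/2$. Each later round contributes $0$ if $i$ is pulled and at least $1/2$ otherwise. The regret is therefore at least
$$-\frac{t_j}2+\frac{7t_j}4\ge\sqrt{KT}\ge K\log(T/K).$$

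For the first term we use the truncation argument of [5], [6]. Let $n=\lfloor P/K^{2/p}\rfloor$. If $n<K$, the term is at most $K$ and is already covered. Otherwise, use Fact 1 for $n$ rounds and zero losses afterwards. Every realization has $P_p\le nK^{2/p}\le P$, and some realization gives regret at least $c\sqrt{Kn}$. ∎

### D. Analysis of the ticket algorithm

Let $\tau\le T$ be the number of rounds completed without aborting. Let $\mathbb E_t$ denote expectation given the adversary's seed and the rounds before $t$. This information determines $\ell_t$, $x_t$, $w_t$, $\mathcal R_t$ and the event $\{t\le\tau\}$.

**Lemma D.1.** *If $w_t\ge x_t/2$, then*
$$\Big|\frac{x_{t+1}(j)}{x_t(j)}-1\Big|\le3\eta|r_t|\quad\text{for all }j,\qquad\Big|\frac1{x_{t+1}(j)}-\frac1{x_t(j)}\Big|\le4\eta K\quad\text{for }j\ne I_t .$$

*Proof.* The optimality conditions for (2) give
$$\frac1{x_{t+1}(j)}-\frac1{x_t(j)}=\eta\big(g_t(j)-\nu\big)$$
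for some $\nu$. This $\nu$ lies between $0$ and $g_t(I_t)$, since otherwise all coordinates would move in the same direction. The right side therefore has modulus at most $2\eta|r_t|/x_t(I_t)$. This proves the first claim for all $j$ with $x_t(j)\le x_t(I_t)$.

The coordinates $j\ne I_t$ all move in one direction, so none moves further than coordinate $I_t$ does. This proves the first claim for the remaining $j$.

If $x_t(I_t)\ge1/K$, then $|\nu|\le2K$. Otherwise some $j\ne I_t$ has $x_t(j)\ge1/K$, and the first claim gives $\eta|\nu|\le3\eta K/(1-3\eta)\le4\eta K$. ∎

**Lemma D.2.** *For every $t\le\tau$:*

*(i) $w_t\ge x_t/2$ and $\|w_t-x_t\|_1\le6M\alpha$;*

*(ii) $w_t(i)\le3x_t(i)$ for $i\notin\mathcal R_t$;*

*(iii) $\sum_{i\in\mathcal R_t}w_t(i)\le3K\theta+8\alpha\mathbb 1\{t-1\text{ is rare}\}$.*

*Proof.* We use induction on $t$, so Lemma D.1 is available for all earlier rounds. Let $s$ be a regular ticket on arm $i$ that is open at $t$. We claim that $x_t(i)\ge x_s(i)/2$.

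Let $s'$ be the last time in $[s,t]$ with $x_{s'}(i)\ge x_s(i)$. We may assume $s'<t$. A pull of $i$ at a time $u\in(s',t)$ has $L_u\ge L_s$, so its ticket is open at $t$. Ticket $s$ is also open, so there are at most $M$ pulls of $i$ in $[s',t)$. Moreover, $t-s'\le L_s\le2/x_s(i)$. Lemma D.1 now gives
$$\frac1{x_t(i)}\le(1-3\eta)^{-M}\,\frac{1+8\eta K}{x_s(i)}\le\frac2{x_s(i)},$$
which proves the claim.

The payment of ticket $s$ thus has modulus at most $x_s(i)/(8M)\le x_t(i)/(4M)$. Together, the regular tickets contribute at most $x_t(i)/4$ in modulus to $z_t(i)$. The only other possible payment comes from a rare round $t-1$ and lies in $[0,2\alpha]$.

Hence $z_t\ge-x_t/4$ and $\|z_t\|_1\le2M\alpha$. Normalization in (7) gives
$$1-2M\alpha\le\lambda_t\le(1+\alpha)(1+2M\alpha),$$
so $|\lambda_t-1|\le3M\alpha$. Both statements in (i) now follow from (7).

If $z_t(i)\le x_t(i)$, then $w_t(i)\le3x_t(i)$. If $z_t(i)>x_t(i)$, then round $t-1$ is rare, $i=I_{t-1}$, and $z_t(i)\le2\alpha+z_t(i)/4$. In that case $w_t(i)\le3z_t(i)\le8\alpha$. This proves (ii) and (iii). ∎

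**Lemma D.3.** *We have $\mathbb P(\tau<T)\le1/T$. The expected number of rare rounds is at most $4K\theta T$.*

*Proof.* The second statement follows by summing Lemma D.2(iii) over $t\le\tau$ and using $8\alpha\le1/4$.

For the first, fix $t\le T$. For $\max\{1,t-L\}\le s<t$, let $X_s$ indicate that $s\le\tau$ and ticket $s$ is open at $t$. Put $X=\sum_sX_s$.

A regular ticket $s\le t-2$ can be open at $t$ only if $x_s(I_s)<8M\alpha/(t-s-1)$. By Lemma D.2(ii), such a ticket is issued with conditional probability at most $24KM\alpha/(t-s-1)\le1/(t-s-1)$. For rare tickets we use Lemma D.2(iii), the bound $3K\theta\le1/L$, and the fact that every rare round $s$ in the range has $X_s=1$. Bounding the term $s=t-1$ by one, we obtain
$$\sum_s\mathbb E_sX_s\le1+(1+\log T)+1+8\alpha(1+X)\le4+\log T+8\alpha X.$$

Since $\mathbb E_se^{X_s}\le\exp(2\mathbb E_sX_s)$, the variable $\exp(X-2\sum_s\mathbb E_sX_s)$ has mean at most one. So, with probability at least $1-T^{-2}$,
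$$X\le8+4\log T+16\alpha X,$$
which implies $X\le M$. Aborting at $t$ requires $X>M$. A union bound over $t$ finishes the proof. ∎

*Proof of Theorem 3.* All sums over time are restricted to rounds up to $\tau$. Define
$$m_t=\langle x_t,\ell_t\rangle,\qquad d_t=\ell_t-m_t\mathbf 1,\qquad y_t=d_t(I_t),\qquad Y=\mathbb E\sum_ty_t^2,$$
and let $\delta_t=\|\ell_t-\ell_{t-1}\|_\infty$. By Lemma D.3, the regret against $i^*$ is at most
$$1+\mathbb E\sum_t\langle x_t-e_{i^*},\ell_t\rangle+\mathbb E\sum_ty_t. \tag{10}$$

*Step 1: Size of the residuals.* Let $v_t=\sum_ix_t(i)d_t(i)^2$ and $\xi_t=|\langle x_{t+1}-x_t,d_t\rangle|$. Lemmas D.1 and D.2 give $v_t\le2\mathbb E_ty_t^2$ and $\xi_t\le3\eta|r_t|\sqrt{v_t}$. Furthermore,
$$|m_{t+1}-m_t|\le\delta_{t+1}+\xi_t,\qquad\|d_{t+1}-d_t\|_\infty\le2\delta_{t+1}+\xi_t. \tag{11}$$
Write $r_t=y_t+o_t$, where $o_t=m_t-c_{t-1}$ is determined before $I_t$ is drawn. We have $|o_1|\le1$, and $|o_t|\le|y_{t-1}|+\delta_t+\xi_{t-1}$ for $t\ge2$. Therefore
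$$\mathbb E\sum_to_t^2\le1+3(Y+P+18\eta^2Y)\le4(Y+P).$$
It follows, using Cauchy–Schwarz for the second bound, that
$$\mathbb E\sum_tr_t^2\le10(Y+P),\qquad\mathbb E\sum_t\xi_t\le14\eta(Y+P). \tag{12}$$

*Step 2: Regret of the leader.* We have $\mathbb E_tg_t=\ell_t-c_{t-1}\mathbf 1$ and $x_t(i)|g_t(i)|\le2|r_t|$. Lemma A.1 with $a_t=\eta x_t$, followed by (12), gives
$$\mathbb E\sum_t\langle x_t-e_{i^*},\ell_t\rangle\le K+\frac{K\log T}\eta+80\eta(Y+P). \tag{13}$$

*Step 3: Value of the tickets.* Multiply (7) by its denominator and take the inner product with $d_t$. Since $\langle x_t,d_t\rangle=0$,
$$\mathbb E_ty_t=\langle z_t,d_t\rangle-\alpha\,\mathbb E_t\big[y_t\mathbb 1\{t\text{ is rare}\}\big]. \tag{14}$$
Split $\sum_t\langle z_t,d_t\rangle$ by tickets. In each payment of ticket $s$, replace $d_t(I_s)$ by $y_s$. A fully paid regular ticket then contributes $-\alpha r_sy_s$. A paid rare ticket contributes $\alpha(1-r_s)y_s$, and its extra term $\alpha y_s$ cancels against (14).

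At most $M+1$ tickets are not fully paid by time $\tau$. Completing their payments changes the sum by at most $2\alpha(M+1)\le1$. Bounding the replacement errors by (11), we get
$$\mathbb E\sum_ty_t\le1-\alpha\,\mathbb E\sum_tr_ty_t+E_1+E_2, \tag{15}$$
where
$$E_1=\alpha\,\mathbb E\sum_{s\text{ regular}}|r_s|\sum_{s<u\le\min\{s+L_s,\tau\}}(2\delta_u+\xi_{u-1}),\qquad E_2=2\alpha\,\mathbb E\sum_{s<\tau\text{ rare}}(2\delta_{s+1}+\xi_s).$$
In $E_1$, each window has at most $L$ rounds, so
$$2|r_s|\sum_u\delta_u\le\frac{r_s^2}{100}+100L\sum_u\delta_u^2 .$$
Each round $u\le\tau$ belongs to at most $M$ windows. In $E_2$, we apply Cauchy–Schwarz and Lemma D.3. With (12), this yields
$$E_1+E_2\le\alpha\Big(\frac1{10}+14\eta(M+2)\Big)(Y+P)+100\alpha LMP+8\alpha\sqrt{K\theta TP}. \tag{16}$$

*Step 4: The gain from the callbacks.* Lemma D.2(i) implies $|w_t(i)-x_t(i)|\le w_t(i)$. Hence
$$(\mathbb E_ty_t)^2=\langle w_t-x_t,d_t\rangle^2\le\|w_t-x_t\|_1\,\mathbb E_ty_t^2\le6M\alpha\,\mathbb E_ty_t^2 .$$
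By Cauchy–Schwarz and Step 1,
$$\mathbb E\sum_tr_ty_t=Y+\mathbb E\sum_to_t\,\mathbb E_ty_t\ge Y-\sqrt{24M\alpha}\,(Y+P). \tag{17}$$

*Step 5: Conclusion.* Insert (13) and (15)–(17) into (10). Since $\eta=\alpha/200$ and $M\alpha\le1/2000$, the coefficient of $Y+P$ is at most $\alpha(0.4+0.1+0.01+0.11)<\alpha$. The term $-\alpha Y$ from (15) and (17) therefore removes $Y$, and
$$\mathrm{Reg}\le K+2+\frac{200K\log T}\alpha+101\alpha LMP+8\alpha\sqrt{K\theta TP}.$$
Substituting $L$ and $\theta$ from (6) gives
$$\mathrm{Reg}\le CM\Big(\frac K\alpha+\alpha P+\alpha^{4/3}(KTP^2)^{1/3}\Big).$$
By the choice of $\alpha$, the last two terms in parentheses are at most $\sqrt{KP}$ and $(K^5TP^2)^{1/7}$, respectively. The first is at most the sum of these two quantities and $1000K^2M$. ∎

### E. The adaptive lower bound

*Proof of Theorem 4.* We again force each term separately. Since $T\ge K^9\ge256K$, Theorem 2 gives regret at least $cK$. This covers the term $\sqrt{KP}$ when $P\le4K$.

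For $P>4K$, we use the adversary of [5, Thm. 1]. Take the instance of Fact 1 for $\lfloor P/2\rfloor$ rounds, but redraw the loss of an arm only after that arm is pulled. Use zero losses afterwards. The current loss of each arm is always an unobserved independent sample, so the pseudo-regret equals that of the i.i.d. instance. It is therefore at least $c\sqrt{KP}$, while $P_2\le P/2+K\le P$.

For the other term, put
$$\sigma=\frac{(K^5TP^2)^{1/7}}{3K}\ge\frac K3 .$$
We must force regret $cK\sigma$. If $\sigma<4$ or $K\sigma^2<P$, the bounds above already do so. Assume from now on that $\sigma\ge4$ and $K\sigma^2\ge P$.

*Step 1: Construction.* Define
$$m=\Big\lceil\frac{2K\sigma^4}P\Big\rceil,\qquad n=2\Big\lceil\frac{96K\sigma^3}P\Big\rceil,\qquad q=\frac{\sigma^2}m,\qquad\varepsilon=\frac q{4\sigma},\qquad n'=\frac n{16\sigma}.$$
These satisfy
$$q\le\tfrac12,\qquad m\varepsilon=\sigma/4,\qquad n\ge192\sigma\ge64K,\qquad mn\le582K^2\sigma^7/P^2\le T .$$
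Divide the first $mn$ rounds into $m$ slots of length $n$. During the slots, arm 1 has loss $\frac12-\varepsilon/32$. After the slots, every arm has loss $\frac12$.

For each arm $i\ge2$ and each slot, the adversary draws an independent coin $\zeta\in\{0,1\}$ before play. Let $h(j)=\min\{j,n-j\}/n$, so that $\sum_{j=1}^nh(j)=n/4$. Let $j_0\in\{1,\dots,n,\infty\}$ be the position of the first pull of $i$ in the slot. At position $j$, the loss of arm $i$ is $\frac12$ plus
$$\begin{cases}(\zeta-q)\,h(j),&j\le j_0,\\[2pt] \zeta(1-q)\max\{0,\ h(j_0)-(j-j_0)/n'\},&j>j_0.\end{cases}$$
Thus a coin equal to one produces a slow bump, which is taken down faster once it has been seen. All losses lie in $[0,1]$. Since $n'\le n$, the loss of arm $i$ returns to $\frac12$ by the end of each slot.

Under $\mathbb P_0$, all coins have mean $q$. Under $\mathbb P_i$, the coins of arm $i$ have mean $q-\varepsilon$ and all others have mean $q$. A coin affects no observation before the first pull of its arm in its slot. Hence $j_0$ is independent of that coin under each of these laws.

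*Step 2: Regret.* Let $N_i$ be the number of slots in which arm $i$ is pulled. Under $\mathbb P_0$, the first pull of an arm $i\ge2$ in a slot has expected loss $\frac12$. Later pulls in that slot have loss at least $\frac12$. If $\mathbb E_0N_i\ge m/4$ for all $i\ge2$, the regret against arm 1 is therefore at least
$$(K-1)\,\frac m4\cdot\frac\varepsilon{32}\ge\frac{K\sigma}{1024}.$$

Otherwise, fix $i\ge2$ with $\mathbb E_0N_i<m/4$. The relative entropy of the coins under $\mathbb P_i$ with respect to $\mathbb P_0$ is at most $m\varepsilon^2/(q(1-q))\le1/8$. Under both laws, $N_i$ is the same function of the coins and the learner's randomness. Pinsker's inequality thus gives $\mathbb E_iN_i\le m/2$.

Measure all losses relative to $\frac12$, and work under $\mathbb P_i$. In one slot, the positions $j\le j_0$ contribute at most $-\varepsilon(n/4)\,\mathbb P_i(j_0=\infty)$ to the expected loss of arm $i$. The positions $j>j_0$ contribute at most $qn'/8=\varepsilon n/32$. The expected total for arm $i$ is therefore at most
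$$-\frac{\varepsilon mn}8+\frac{\varepsilon mn}{32}=-\frac{3\varepsilon mn}{32}.$$
The learner's pulls of arm 1 contribute at least $-\varepsilon mn/32$. Its first pulls of arm $i$ contribute at least $-\varepsilon m/2$ in expectation. All other pulls contribute a nonnegative amount in expectation. The regret against arm $i$ is thus at least
$$\varepsilon m\Big(\frac n{16}-\frac12\Big)\ge\frac{\sigma n}{128}\ge\frac{K\sigma}2 .$$

*Step 3: Path length.* For one arm in one slot, the squared increments sum to at most $q^2/n+q^2/4\le q^2$ if $\zeta=0$. They sum to at most $1/n+1/(2n')\le2/n'$ if $\zeta=1$. Arm 1 moves at most once, by less than $q$. If $Z$ denotes the number of coins equal to one, then
$$P_2\le Kmq^2+\frac{2Z}{n'}\le\frac P2+\frac{PZ}{6K\sigma^2}.$$
So $P_2\le P$ whenever $Z\le3K\sigma^2$.

Under each law, $\mathbb Ee^Z\le e^{2K\sigma^2}$, so the event $Z>3K\sigma^2$ has probability at most $e^{-K\sigma^2}$. The adversary knows before play whether this event holds. If it does, the adversary uses the constant loss vector $\frac12\mathbf 1$ instead. The budget then holds on every play, and the regret falls by at most
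$$Te^{-K\sigma^2}\le3^7K^2\sigma^7e^{-K\sigma^2}\le\frac{K\sigma}{2048},$$
where we used $K\sigma^2\ge32$. The remaining regret is at least $K\sigma/2048$. ∎
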